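# Quantum simulation with a fixed number of feedback rounds at optimal entanglement cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distant atoms that are coupled only by heralded photon pairs and classical feedback. We show that the rotation $e^{i\theta\sigma_z\otimes\sigma_z}$ can be applied to a large block of atom pairs with $r\ge3$ classical messages, at a net cost of $\pi|\theta|/[2\ln2\,\cos(\pi/r)]$ Bell pairs per gate. For small $\theta$, no protocol with $r$ messages does better. Three messages already undercut the best previous schemes, which need unboundedly many, and each further message strictly lowers the cost. The scheme simulates any sum of two-qubit Hamiltonians and tolerates arbitrary photon loss.

---

A quantum simulator reproduces a many-body evolution by a long sequence of weak two-body gates [1]. Vollbrecht and Cirac showed that these gates need no contact between the atoms [2]. Photons from two cavities are measured behind a beam splitter, which rotates the atoms by a random known angle. A feedback loop doubles the angle until the desired rotation is reached. For a chain of $m$ atoms this takes $O(m\log m)$ rounds, with at least one detected photon pair per gate, however weak the gate is.

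Such a simulator spends two resources: entanglement, which must be sent through lossy links, and rounds of feedback, each of which costs a signalling delay. For $U_\theta=e^{i\theta\sigma_z\otimes\sigma_z}$, angle doubling with weakly entangled states consumes $5.98|\theta|$ ebits on average [3], and Berry lowered this to $5.64|\theta|$ [4]. Feng et al. recently used angle doubling to make the cost of a distributed simulation independent of its precision [5]. In the worst case these loops need a number of rounds that diverges as $\theta\to0$.

With few rounds the known costs are higher. Wakakuwa, Soeda and Murao proved that two messages require a full ebit, whereas three require less [6]. Their three-message protocol, like the deterministic one of Schmitt and Sutter [7], costs of order $|\theta|\log(1/|\theta|)$. The entangling capacity gives a lower bound of $1.91|\theta|$ for small $\theta$ [8]. This leaves two questions: (i) can a fixed number of messages achieve a cost linear in $\theta$, and (ii) how much entanglement does each further message save?

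In this letter we answer both for gates applied in large blocks. The scheme combines a geometric-phase bus [9] with state merging [10]. The matching lower bound starts from Touchette's quantum information cost and its division into learning and forgetting [11]. The round dependence of that cost has been studied, up to constant factors, for the AND function [12].

***Resources and result:*** Alice and Bob hold $n$ pairs of qubits, for instance from $n$ runs of a simulation or from $n$ bonds between two modules. They use finite-dimensional local operations and take turns in sending $r$ classical messages in total. They start with $n_0=O(n)$ Bell pairs and finish with $n_1$. As $n\to\infty$, the protocol must approach $U^{\otimes n}$, together with $n_1$ perfect Bell pairs, in diamond norm. Let $C_r(U)$ be the infimum of the achievable net rates $(n_0-n_1)/n$. In contrast to [6,7], returned pairs are credited, because a simulator reuses them in its next step.

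**Theorem.** *For every $r\ge3$,*

$$
C_r(U_\theta)\le\kappa_r|\theta|\quad\text{for all }\theta,\qquad
\lim_{\theta\to0}\frac{C_r(U_\theta)}{|\theta|}=\kappa_r,\qquad
\kappa_r=\frac{\pi}{2\ln2\,\cos(\pi/r)} .
\tag{1}
$$

For example, $\kappa_3=4.53$, $\kappa_4=3.20$, $\kappa_5=2.80$ and $\kappa_{10}=2.38$. In particular, for every $r\ge3$, a sufficiently weak gate is strictly cheaper with $r+1$ messages than with $r$.

Below, entropies are in nats, and $x,y=\pm1$ are the $\sigma_z$ eigenvalues of the two qubits. We take $\theta>0$, since a local flip reverses its sign.

***Feedback loop:*** We first allow the messages to be quantum, and make them classical later. Alice prepares a state $\chi$ of $N$ two-mode squeezed vacua $(a_j,b_j)$, with $[q,p]=i$ and quadrature variances $1/(2u_j)$. We choose

$$
u_j=\cos\frac{(2j-1)\pi}{4N},\qquad \xi=\sum_{j=1}^N\frac{q_{b_j}}{\sqrt{Nu_j}} .
$$

Let $K(\alpha)=e^{i\alpha\xi}$, and let $T(\beta)$ displace the positions of the $b$ modes so that $\xi\to\xi+\beta$. Then $K(\alpha)T(\beta)=e^{i\alpha\beta}T(\beta)K(\alpha)$.

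For $0<k<r$, choose amplitudes $\alpha_k$ with $|\alpha_k|\propto\sin(k\pi/r)$, and with signs such that $(-1)^k\alpha_k\alpha_{k+1}\ge0$. Set $\alpha_k=0$ for all other $k$. The loop has steps $k=1,\dots,r+1$. For odd $k$, Alice applies $K(x[\alpha_k-\alpha_{k-2}])$. For even $k$, Bob applies $T(y[\alpha_k-\alpha_{k-2}])$. Message $k$ follows step $k$:

- Message 1 consists of the $b$ modes.
- For even $k<r$, Bob copies $\xi$ coherently into a register and sends it. Alice applies her next $K$ to this register and returns it as message $k+1$. Bob then uncomputes the copy.
- In message $r$, the sender hands over all of his or her auxiliary systems.

The loop restores $\chi$ and leaves the phase $e^{i\theta xy}$, where

$$
\theta=\sum_{k\ \rm odd}(\alpha_k-\alpha_{k-2})\alpha_{k-1}
=\sum_k|\alpha_k\alpha_{k+1}|=\cos\frac{\pi}{r}\,\sum_k\alpha_k^2 .
\tag{2}
$$

This fixes the overall scale of the amplitudes.

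***Information in the messages:*** Let $I_k$ be the Holevo information that the receiver has about the sender's bit after message $k$. It is conditioned on the receiver's own bit and maximized over priors. Clearly $I_r=0$. We claim that

$$
I_k\le\frac{\pi}{2}\alpha_k^2+o(1)\qquad(N\to\infty).
\tag{3}
$$

The receiver holds a Gaussian state with covariance matrix $V$ and commutator matrix $\Omega$, displaced by $\pm\alpha_kd$ for some vector $d$. In normal modes,

$$
d^{T}(V+iz\Omega/2)^{-1}d=\sum_j\frac{w_j}{1-z^2\tilde u_j^2}.
\tag{4}
$$

Here mode $j$ has variance $1/(2\tilde u_j)$, and $w_j$ is the squared component of $d$ divided by that variance. A classical variable counts as $\tilde u_j=0$.

The relative entropy between a displaced thermal mode and the undisplaced one is

$$
\frac{\alpha_k^2w_j}{2}\,\frac{\operatorname{artanh}\tilde u_j}{\tilde u_j}
=\frac{\alpha_k^2}{2}\int_0^1\frac{w_j\,dz}{1-z^2\tilde u_j^2}.
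$$

It bounds the Holevo information of that mode for every prior. Holevo information is subadditive over product signals, so we may add these bounds.

We use the partial fraction expansions of ratios of Chebyshev polynomials. With $z=1/\cosh\tau$ they read

$$
G(z):=\frac1N\sum_{j=1}^N\frac1{1-z^2u_j^2}=\coth\tau\,\tanh2N\tau,
$$

$$
\frac1{(1-z^2)G(z)}=\coth\tau\,\coth2N\tau=\frac1N\sum_{j=0}^{N}{}'\ \frac1{1-z^2\cos^2(j\pi/2N)} ,
\tag{5}
$$

where the prime halves the first and last terms.

For odd $k$, Bob holds the $b$ modes, with momentum displacements $1/\sqrt{Nu_j}$. Hence (4) equals $2G(z)\le2/\sqrt{1-z^2}$, and integration gives (3).

For even $k$, Alice holds the $a$ modes and a classical copy of $\xi$, and only $\xi$ is displaced. Then (4) is the inverse of a Schur complement. With $V_j=1/(2u_j)$, this complement is

$$
\sum_j\frac{1}{Nu_j}\left[V_j-\frac{(V_j^2-\frac14)V_j}{V_j^2-z^2/4}\right]=\tfrac12(1-z^2)G(z).
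$$

Her normal modes and their weights can therefore be read off from twice (5). The terms with $j\ge1$ in (5) decrease with $j$, so their sum is at most

$$
\frac2\pi\int_0^{\pi/2}\frac{d\phi}{1-z^2\cos^2\phi}=\frac1{\sqrt{1-z^2}} .
$$

They contribute at most $\pi\alpha_k^2/2$. The term $j=0$ is a vacuum mode with squared displacement $\alpha_k^2/2N$. The entropy of a mixture of these two coherent states vanishes as $N\to\infty$. This proves (3).

For fixed $N$, the loop can be made finite dimensional while remaining exact. Use $\xi$ as one of Bob's coordinates. Approximate $\chi$ in norm by a step function of $\xi$ on a fine grid, with bounded support and with values in a finite-dimensional space. Round the even $\alpha_k$ to the grid, and rescale the odd ones to restore $\theta$.

The commutation rule of $K$ and $T$ stays exact on a register large enough to hold all the shifts. The Holevo information of a binary ensemble is continuous in trace distance, uniformly in the dimension [13]. Hence (3) holds with an arbitrarily small additional error.

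***Classical feedback:*** Let $E_k$ be the entanglement of the auxiliary systems after message $k$, for fixed $x,y$. It is independent of $x,y$, because the displacements are local unitaries, and $E_0=E_r=0$.

Let $Q_k$ be the message and $W_k$ everything the receiver already holds. For every input state,

$$
S(Q_k|W_k)\le E_k-E_{k-1}+I_k=:e_k .
\tag{6}
$$

Indeed, dephasing the receiver's qubit can only increase the left side. Given the value of that qubit, the entropy of $Q_kW_k$ is at most $E_k+I_k$, and that of $W_k$ is at least $E_{k-1}$.

We now run $n$ loops in parallel and replace each quantum message by state merging. As in [17], three published results make this work for arbitrary inputs.

- **Merging.** One classical message transfers $Q$ with error $\varepsilon$, at a net entanglement cost of at most $H_{\max}^{\varepsilon^2/13}(Q|W)+O(\log1/\varepsilon)$. This cost may be negative [14, Theorem 5.2].
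- **Equipartition.** On $n$ identical copies, $H^\varepsilon_{\max}\le nS(Q|W)+O(\sqrt{n\log1/\varepsilon})$. The constant depends only on the dimension of $Q$ [15].
- **Post-selection.** The diamond-norm error of a permutation-covariant protocol on $n$ qubit pairs is at most $(n+1)^{15}$ times its error on a purification of $\int\rho^{\otimes n}d\rho$, with $d\rho$ the Hilbert–Schmidt measure [16].

We design the merging steps for this last state. By Carathéodory's theorem it is a mixture of $D={\rm poly}(n)$ states $\rho^{\otimes n}$. Since $\operatorname{Tr}\sqrt{\cdot}$ is subadditive, the smooth max-entropy of such a mixture exceeds the largest value for its components by at most $\ln D$.

With $\varepsilon=n^{-20}$, message $k$ therefore costs at most $ne_k+o(n)$, and the errors of the $r$ steps add. A random permutation of the inputs, announced by Alice in her first message, makes the protocol covariant. The $E_k$ cancel in the total, so (2) and (3) give

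$$
C_r(U_\theta)\ln2\le\sum_kI_k\le\frac{\pi\theta}{2\cos(\pi/r)}+o(1).
$$

Letting $N\to\infty$ proves the upper bound in (1).

***Simulation of a two-qubit Hamiltonian:*** Up to local rotations, any two-qubit coupling is $H=\sum_kJ_k\,\sigma_k\otimes\sigma_k$ with $J_1\ge J_2\ge|J_3|$. Write $\|J\|=J_1+J_2+|J_3|$. With one borrowed singlet and no communication, $e^{i\theta H}$ is interconvertible with the diagonal gate

$$
\exp\Big(-i\theta\sum_kJ_kx_ky_k\Big),\qquad x_3=x_1x_2,\quad y_3=y_1y_2 .
\tag{7}
$$

In one direction, let $x_1,x_2$ be the commuting observables $\sigma_1\sigma_1'$ and $\sigma_2\sigma_2'$ of Alice's qubit and her half of the singlet. Define $y_1,y_2$ likewise. Then $x_ky_k=-\sigma_k\otimes\sigma_k$ on the data, and (7) leaves the singlet intact.

In the other direction, Alice applies to her half of the singlet the Pauli operator that maps each $\sigma_k$ to $x_k\sigma_k$, and Bob does the same with $y_k$. They apply $e^{i\theta H}$ to that pair and undo the Pauli operators.

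The three factors of (7) can act on local copies of the bits, within the same $r$ messages. Hence $C_r(e^{i\theta H})\le\kappa_r\|J\|\theta$.

***Simulation of a lattice Hamiltonian:*** Consider one-qubit terms and couplings $J_e$ on the edges $e$ of any graph, and apply the Trotter formula with $L$ steps to a block of $n$ runs. As $n\to\infty$, simulating a time $t$ consumes

$$
\kappa_r\|J_e\|\,t
\tag{8}
$$

Bell pairs per run on link $e$. This is independent of $L$, and hence of the system size and the precision. Disjoint links work in parallel, so a chain needs $2rL$ signalling delays for the whole block.

Each link also holds a stock of $O(n)$ pairs that is returned after every gate. Its size per run depends on the step length, but its share of the total vanishes when many blocks are processed in succession.

***Time estimation and photon loss:*** Photons are needed only to make Bell pairs between auxiliary atoms. Two-photon interference at a beam splitter heralds such a pair with probability $\eta^2/2$, where $\eta$ is the probability of detecting a photon [18]. A lost photon never involves the data. For any $\eta>0$, link $e$ thus needs $2\kappa_r\|J_e\|t/\eta^2$ emission attempts per run, with relative fluctuations that vanish for large $n$.

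***Optimality:*** We now prove the lower bound in (1). Take any sequence of $r$-message protocols with net rate $C$.

*(i) Bell pairs bound the flow of information.* Entangle every input qubit maximally with a reference qubit, and call the references $R$. Purify the protocol, so that each message is a register $Q$ of which the sender keeps a copy. Let $A$ and $B$ be everything Alice and Bob hold, and let $M$ be the transcript so far. Put $\mathcal E=S(A|M)+S(B|M)$.

Suppose Alice sends $Q$, retains $A'$, and extends the transcript to $M'$. Purity gives $I(R:Q|B)=S(Q|B)+S(Q|A')$. Moreover,

$$
S(Q|B)\le S(M'|M),\qquad S(Q|A')=S(A|M)-S(A'|M')-S(M'|M).
$$

By concavity $S(B|M)$ does not increase, so $I(R:Q|B)$ is at most the decrease of $\mathcal E$. The same holds for Bob's messages.

Initially $\mathcal E=2(n+n_0)\ln2$. The final state is close to a product of the ideal pure output and a remainder. Continuity of the conditional entropy [13] then gives $\mathcal E\ge2(n+n_1)\ln2-o(n)$ at the end. Hence

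$$
\sum_kI(R:Q_k|W_k)\le2nC\ln2+o(n).
$$

*(ii) Reduction to one gate.* We use the direct-sum argument of [11]. Let $R_j$ be the two references of gate $j$. Expand $I(R:Q|B)=\sum_jI(R_j:Q|BR_{<j})$ and $I(R:Q|A)=\sum_jI(R_j:Q|AR_{>j})$. For a fixed $j$, give $R_{<j}$ to Bob and $R_{>j}$ to Alice. For some $j$, writing $R_j=XY$, we obtain

$$
\sum_kI(XY:Q_k|W_k)\le2C\ln2+o(1).
\tag{9}
$$

At any time the state is $\frac12\sum_{xy}|x\rangle_X|y\rangle_Y\psi_{xy}$. Initially $\psi_{xy}=|xy\rangle\otimes\omega$. By Uhlmann's theorem, at the end $\psi_{xy}=e^{i\theta xy}|xy\rangle\otimes\omega'+o(1)$. The vectors $\omega,\omega'$ do not depend on $x,y$.

*(iii) Biased inputs.* Give $X$ to Alice and $Y$ to Bob, and define

$$
\Psi_{\mu\nu}=\tfrac12\sum_{xy}\sqrt{(1+\mu x)(1+\nu y)}\;|x\rangle_X|y\rangle_Y\,\psi_{xy}.
$$

For a message from Alice, let $h(\mu,\nu)=S(Q|BY)$ in this state. This is the change of the entanglement between the two sides.

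The mean of $h(0,\pm1)$ is the conditional entropy of $Q$ given $B$ and a measured $Y$, so it is at most $S(Q|B)$. The mean of $h(\pm1,0)$ is that given $BY$ and a measured $X$, so it is at least $S(Q|BXY)$. Therefore

$$
I(XY:Q|B)\ge\tfrac12\sum_\pm\big[h(0,\pm1)-h(\pm1,0)\big]
=\tfrac14\iint_\diamond(\partial_\nu^2h-\partial_\mu^2h)\,d\mu\,d\nu ,
\tag{10}
$$

where $\diamond$ is the region $|\mu|+|\nu|<1$, of area 2. The equality is d'Alembert's identity, obtained by integrating in the variables $\mu\pm\nu$. The reduced states have constant rank for $|\mu|,|\nu|<1$, so $h$ is smooth there, and it is continuous at the corners.

Bob's reduced state $\rho$ is affine in $\mu$. Its derivative $\delta$ is the partial trace of $O_A|\Psi\rangle\langle\Psi|$ over Alice's side, where $O_A=x/(1+\mu x)$ acts on $X$. In the eigenbasis of $\rho$, with eigenvalues $p_i>0$ and with $\bar s=1-s$,

$$
-\partial_\mu^2S(\rho)=\int_0^1g_B\,ds,\qquad g_B=\sum_{ij}\frac{|\delta_{ij}|^2}{sp_j+\bar sp_i}.
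\tag{11}
$$

These are standard monotone metrics [19]. Define $g_A$ in the same way from Alice's state and $O_B=y/(1+\nu y)$.

In message $k$, let $\ell_k$ be the increase of the receiver's $g$ and $f_k$ the decrease of the sender's $g$. They measure learning and forgetting, and both are nonnegative, as (iv) shows. The integrand of (10) equals $\int_0^1(\ell_k+f_k)\,ds$, and the same holds for Bob's messages. With $\Lambda=\sum_k(\ell_k+f_k)$, we get from (9)

$$
2C\ln2+o(1)\ge\tfrac14\iint_\diamond d\mu\,d\nu\int_0^1\Lambda\,ds .
\tag{12}
$$

*(iv) A potential for the phase.* Fix $(\mu,\nu)\in\diamond$ and $0<s<1$. To each operator $O$ assign two vectors in $\mathcal H\oplus\overline{\mathcal H}$, both linear in $O$:

$$
v(O)=\big(\sqrt s\,O\Psi,\ \sqrt{\bar s}\,\overline{O^\dagger\Psi}\big),\qquad
w(O)=\big(\sqrt{\bar s}\,O\Psi,\ -\sqrt s\,\overline{O^\dagger\Psi}\big).
$$

They satisfy $\langle w(O),v(O')\rangle=\sqrt{s\bar s}\,\langle[O^\dagger,O']\rangle_\Psi$. Let $\mathcal A=\{w(a)\}$ and $\mathcal B=\{v(b)\}$, where $a$ and $b$ run over the operators of Alice and of Bob. These subspaces are orthogonal. Denote their projectors by $\Pi_A$ and $\Pi_B$.

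The projection $\Pi_Bv(O_A)$ equals $v(b_*)$, where $b_*$ solves $s\,b_*\rho+\bar s\rho\,b_*=\delta$. Hence $g_B=\|\Pi_Bv(O_A)\|^2$. In the same way, $g_A=\|\Pi_Aw(O_B)\|^2$.

We also need that $v(O_A)\in\mathcal A+\mathcal B$. Let $\Psi$ have Schmidt rank $D$, and let Alice's space $\mathcal H_A$ have dimension $d_A$. The pairs of vectors in $\mathcal H_A\otimes\operatorname{supp}\rho$ form a space of dimension $2d_AD$, which contains $v(O_A)$. It also contains $\mathcal A$, of dimension $2d_AD-D^2$, and the vectors $v(b)$ with $b$ supported on $\operatorname{supp}\rho$, of dimension $D^2$. These two orthogonal subspaces therefore span it.

Now define

$$
F=\langle w(O_B),\Pi_Bv(O_A)\rangle=\sqrt{s\bar s}\,\operatorname{Tr}\big([\rho,O_B]\,b_*\big).
$$

The local unitaries of the protocol do not touch $X$ or $Y$, so they leave $F$, $g_A$ and $g_B$ unchanged.

A message from Alice leaves $v(O_A)$ and $w(O_B)$ fixed. It enlarges $\Pi_B$ to $\Pi_B'$ and shrinks $\Pi_A$ to $\Pi_A'$. Since $v(O_A)\in\mathcal A+\mathcal B$ both before and after,

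$$
\zeta:=(\Pi_B'-\Pi_B)v(O_A)=(\Pi_A-\Pi_A')v(O_A).
$$

Here $\|\zeta\|^2=\ell_k$ and $\|(\Pi_A-\Pi_A')w(O_B)\|^2=f_k$. The change of $F$ is $\langle(\Pi_A-\Pi_A')w(O_B),\zeta\rangle$, so

$$
|\Delta F|\le\sqrt{\ell_kf_k}.
\tag{13}
$$

A message from Bob reverses such an inclusion and obeys the same bound.

*(v) Initial and final values.* Let $|\mu\rangle=\sum_x\sqrt{(1+\mu x)/2}\,|x\rangle$, and define $|\nu\rangle$ likewise. Up to local gates that commute with $O_A$ and $O_B$, the initial state is $|\mu\rangle|\nu\rangle\otimes\omega$. Thus $F=g_A=g_B=0$ at the start.

The ideal final state is $e^{i\theta xy}|\mu\rangle|\nu\rangle\otimes\omega'$, and the factor $\omega'$ plays no role. For the two-qubit factor,

$$
\delta=\tfrac i2\sin2\theta\,\big[\,y,|\nu\rangle\langle\nu|\,\big].
$$

The eigenvalues of $\rho$ are $p_1=\theta^2(1-\mu^2)(1-\nu^2)+O(\theta^4)$ and $p_0=1-p_1$. Its eigenvectors are within $O(\theta)$ of $|\nu\rangle$ and of the orthogonal real vector. In this basis $\delta_{00}$ and $\delta_{11}$ are $O(\theta^2)$, and

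$$
\delta_{10}=i\theta\sqrt{1-\nu^2}+O(\theta^2),\qquad (O_B)_{01}=\frac1{\sqrt{1-\nu^2}}+O(\theta).
$$

Consequently, for fixed $\mu,\nu,s$,

$$
|F|=\theta\sqrt{s\bar s}\Big(\frac1s+\frac1{\bar s}\Big)+O(\theta^2)=\frac{\theta}{\sqrt{s\bar s}}+O(\theta^2),
\qquad g:=g_A+g_B=O(\theta^2).
\tag{14}
$$

The actual final state is only $o(1)$-close to the ideal one, in a space of growing dimension. Write $v(O_A)=w(a)+v(b_*)$ for the ideal state, with $a$ and $b_*$ acting on $X$ and $Y$ only. For the actual state this equation holds up to $o(1)$, and $w(a)$ is still orthogonal to $\mathcal B$. Hence $\Pi_Bv(O_A)=v(b_*)+o(1)$. So $F$ and $g_B$ converge to their ideal values as $n\to\infty$, and by symmetry so does $g_A$.

*(vi) Counting the messages.* Nothing can be forgotten before it has been learned. Since $g_A,g_B\ge0$ and both start at zero,

$$
\sum_{k\le j}f_k\le\sum_{k<j}\ell_k\qquad\text{for every }j.
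$$

In particular $f_1=0$. Also $\ell_r\le g$ and $\sum_k\ell_k=(\Lambda+g)/2$, where $g$ is the final value.

Put $\gamma_k=\sin(k\pi/r)/\sin((k-1)\pi/r)$ for $2\le k\le r$, and $1/\gamma_1=0$. The $\gamma_k$ decrease to $\gamma_r=0$. Summation by parts therefore gives $\sum_{k=2}^{r}\gamma_kf_k\le\sum_{k=1}^{r-1}\gamma_{k+1}\ell_k$. Since $1/\gamma_k+\gamma_{k+1}=2\cos(\pi/r)$,

$$
2\sum_{k=2}^{r-1}\sqrt{\ell_kf_k}\le\sum_{k=2}^{r-1}\Big(\frac{\ell_k}{\gamma_k}+\gamma_kf_k\Big)\le2\cos\frac\pi r\sum_{k=1}^{r-1}\ell_k .
$$

Together with (13), this bounds the final potential:

$$
|F|\le\tfrac12\cos(\pi/r)\,(\Lambda+g)+\sqrt{g\Lambda}.
$$

Let first $n\to\infty$ and then $\theta\to0$. By (14), for every fixed $\mu,\nu,s$,

$$
\liminf\frac{\Lambda}{\theta}\ge\frac{2}{\cos(\pi/r)\sqrt{s\bar s}} .
$$

Apply Fatou's lemma to (12) for both limits, and use $\int_0^1ds/\sqrt{s\bar s}=\pi$. This yields $\liminf_{\theta\to0}C_r(U_\theta)/\theta\ge\kappa_r$ and completes the proof of the theorem.

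***Optimality for other couplings:*** Step (ii) applies equally to blocks that contain gates of two different angles, so the lower bounds for two independent rotations add. For $J_3=0$, the gate (7) is exactly such a pair.

For general $J_3$, complex conjugation and a flip of $x_1,x_2$ show that (7) has the same cost for $J_3$ and $-J_3$. Applied in parallel to local copies of the bits, these two gates produce (7) with couplings $(2J_1,2J_2,0)$. Therefore, as $\theta\to0$,

$$
\kappa_r(J_1+J_2)-o(1)\le\frac{C_r(e^{i\theta H})}{\theta}\le\kappa_r\,(J_1+J_2+|J_3|).
$$

The rate (8) is thus exactly optimal for weak gates with $J_3=0$, which include the Ising and XY couplings. For every two-qubit coupling it is within a factor $3/2$ of optimal.

***Conclusion:*** We have determined the trade-off between feedback and entanglement for weak interactions between distant atoms. The open-ended doubling loop can be replaced by a loop of three messages that consumes fewer Bell pairs, and $\kappa_r$ is the exact price for every number $r\ge3$ of messages.

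The scheme assumes perfect local operations, large blocks and a reusable stock of Bell pairs, and we have not bounded the size of its local circuits. The lower bound concerns gates on arbitrary inputs, so it does not exclude shortcuts for a particular many-body evolution. The corresponding trade-off for a single run, and the exact constant for the Heisenberg coupling, remain open.

---

[1] R. P. Feynman, Int. J. Theor. Phys. **21**, 467 (1982); S. Lloyd, Science **273**, 1073 (1996).

[2] K. G. H. Vollbrecht and J. I. Cirac, *Quantum simulations based on measurements and feedback control*, arXiv preprint (November 2008).

[3] J. I. Cirac, W. Dür, B. Kraus, and M. Lewenstein, Phys. Rev. Lett. **86**, 544 (2001).

[4] D. W. Berry, Phys. Rev. A **75**, 032349 (2007).

[5] T. Feng, J. Sun, Y. Xiao, and Q. Zhao, arXiv:2608.25896.

[6] E. Wakakuwa, A. Soeda, and M. Murao, Phys. Rev. Lett. **122**, 190502 (2019).

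[7] L. Schmitt and D. Sutter, arXiv:2608.24345.

[8] W. Dür, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. **87**, 137901 (2001); A. M. Childs, D. W. Leung, F. Verstraete, and G. Vidal, Quantum Inf. Comput. **3**, 97 (2003).

[9] G. J. Milburn, arXiv:quant-ph/9908037; T. P. Spiller et al., New J. Phys. **8**, 30 (2006).

[10] M. Horodecki, J. Oppenheim, and A. Winter, Nature **436**, 673 (2005).

[11] D. Touchette, arXiv:1404.3733; M. Laurière and D. Touchette, arXiv:1701.02062.

[12] M. Braverman, A. Garg, Y. K. Ko, J. Mao, and D. Touchette, arXiv:1505.03110; P. Yao and Y. Zhou, arXiv:2609.39328.

[13] R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).

[14] F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, Commun. Math. Phys. **328**, 251 (2014).

[15] M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory **55**, 5840 (2009).

[16] M. Christandl, R. König, and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009).

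[17] M. Berta, M. Christandl, and R. Renner, Commun. Math. Phys. **306**, 579 (2011).

[18] C. Simon and W. T. M. Irvine, Phys. Rev. Lett. **91**, 110405 (2003); S. D. Barrett and P. Kok, Phys. Rev. A **71**, 060310 (2005).

[19] A. Lesniewski and M. B. Ruskai, J. Math. Phys. **40**, 5702 (1999).
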